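# The exact approximability of Max-Cut under independent-set and 3-colouring promises

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghoshal, Huang, Lee, Makarychev and Makarychev showed that Max-Cut stays hard at the Goemans–Williamson ratio on 3-colourable graphs, and on graphs with a hidden independent set meeting an $\alpha$ fraction of the edges, up to a critical value $\alpha^*\approx0.816$. We determine the optimal ratio for every $\alpha$. Above $\alpha^*$ it equals $\frac{2-\alpha}{\pi}\arccos\left(-\frac{\alpha}{2-\alpha}\right)$. We also determine the optimal ratio when an independent set of any weight, or a 3-colouring with any class weights, is supplied. Finally, we extend the transition at $\alpha^*$ to arbitrary planted partitions, where it is governed by one eigenvalue. Hardness is by reduction from Unique Games. No proof is computer-assisted.

## 1. Introduction

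Graphs have nonnegative edge weights summing to 1, and OPT is the maximum weight of a cut. In Sections 2–4, $\mathbb E$ averages over an edge $ij$ drawn by weight and oriented at random. The *weight* of an independent set is the total weight of the edges meeting it. The class weights of a proper 3-colouring therefore sum to 2. Put
$$h(c)=\frac{\arccos(1-2c)}{\pi},\qquad R(c)=\frac{h(c)}c,\qquad s(\alpha)=h\Big(\frac1{2-\alpha}\Big)=\frac1\pi\arccos\Big(-\frac{\alpha}{2-\alpha}\Big).$$
The function $R$ has minimum $\alpha_{GW}\approx0.87857$, attained at $c^*\approx0.84458$. Let
$$s^*=h(c^*)\approx0.7420,\qquad r^*=2c^*-1\approx0.6892,\qquad \alpha^*=2-1/c^*\approx0.8160.$$

"UG-hard" means NP-hard under the Unique Games Conjecture. A problem has *threshold* $\theta$ if, for every $\eta>0$, a randomized polynomial-time algorithm achieves ratio $\theta-\eta$ and achieving $\theta+\eta$ is UG-hard.

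### Previous results

Goemans and Williamson [GW] achieve ratio $\alpha_{GW}$ in general, and ratio $R(c)$ when $\mathrm{OPT}\ge c\ge c^*$. Improving these ratios is UG-hard [KKMO, MOO].

Ghoshal, Huang, Lee, Makarychev and Makarychev [GHLMM] proved that beating $\alpha_{GW}$ remains UG-hard in three separate settings:

- a balanced 3-colouring is given;
- an independent set of weight $s^*-\eta$ is given;
- an unknown independent set of weight $\alpha^*-\eta$ is promised.

When the unknown set has weight $\alpha>\alpha^*$, they find a cut of weight more than $s^*$, and so beat $\alpha_{GW}$. Their analysis uses interval arithmetic, for a rounding tuned to within $10^{-13}$ of $\alpha^*$. For larger $\alpha$ it yields only a tangent line to the strictly convex curve $s(\alpha)$. They conjecture that a cut of weight $s(\alpha)$ can be found for all $\alpha\ge\alpha^*$. (The printed conjecture has bias $(1-\alpha)/2$ where their analysis has $1-\alpha$. We use the latter, since the former conflicts with their hardness theorem.)

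Recent preprints of OpenAI give a proof of the Unique Games Conjecture [O1] and a direct proof of $\alpha_{GW}$-hardness on general graphs [O2]. Given [O1], every UG-hardness statement in [GHLMM] and below is an NP-hardness statement. Our proofs do not otherwise depend on these preprints.

### New results

**Theorem 1 (exact thresholds).** Fix $\alpha\in[0,1)$ and a rational $\beta\in[0,1)$. The input is a graph together with an independent set of weight at least $\beta$. The graph is promised to contain an unknown independent set of weight at least $\alpha$. The threshold of Max-Cut on these inputs is
$$R(c),\qquad\text{where}\quad c=\max\Big\{c^*,\ \frac1{2-\alpha},\ \sin^2\frac{\pi\beta}2\Big\}.$$
The hardness persists if the input also contains a proper 3-colouring with any prescribed rational class weights $\beta_1,\beta_2,\beta_3$ satisfying $\beta\le\max_j\beta_j\le h(c)$.

Three special cases show what is new.

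- With only the hidden set, the threshold is $(2-\alpha)\,s(\alpha)$ for every $\alpha\in[\alpha^*,1)$.
- With only a given 3-colouring whose heaviest class has weight $\beta$, the threshold is $\alpha_{GW}$ if $\beta\le s^*$, and $\beta/\sin^2(\pi\beta/2)$ otherwise.
- The three promises of [GHLMM] can be imposed at once, with the given independent set as a colour class, and the threshold is still $\alpha_{GW}$.

**Theorem 2 (the conjecture for $\alpha\ge0.9$).** Let $0.9\le\alpha<1$ and $\eta>0$. In a graph with an unknown independent set of weight at least $\alpha$, a cut of expected weight at least $s(\alpha)-\eta$ can be found in polynomial time. Finding one of weight $s(\alpha)+\eta$ is UG-hard.

We do not prove the conjectured absolute guarantee for $\alpha^*<\alpha<0.9$. Theorem 1 nevertheless gives the optimal approximation ratio in that range.

A *template* is a symmetric probability distribution $H$ on $\Omega\times\Omega$, where $\Omega$ is finite and the marginal has full support. Let $\lambda(H)$ be the least eigenvalue of its transition matrix. A graph is *$(H,\delta)$-planted* if some unknown map $g:V\to\Omega$ sends a random edge to a pair whose law is within total variation distance $\delta$ of $H$.

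**Theorem 3 (spectral dichotomy).** Let $H$ be a template.

1. If $\lambda(H)<-r^*$, there are $\delta,\eta>0$ such that the unmodified Goemans–Williamson algorithm has ratio at least $\alpha_{GW}+\eta$ on $(H,\delta)$-planted graphs.
2. If $\lambda(H)\ge-r^*$, then for every $\delta>0$ the threshold on $(H,\delta)$-planted graphs is $\alpha_{GW}$, even when a balanced 3-colouring is given.

An independent set of weight $\alpha$ corresponds to the template
$$H_\alpha(0,0)=1-\alpha,\qquad H_\alpha(0,1)=H_\alpha(1,0)=\alpha/2,\qquad H_\alpha(1,1)=0.$$
Its nontrivial eigenvalue is $-\alpha/(2-\alpha)$, which equals $-r^*$ exactly at $\alpha=\alpha^*$.

For a hidden 3-colouring with class weights $\beta_j$, the nontrivial eigenvalues solve $\lambda^2+\lambda+2\prod_j(1/\beta_j-1)=0$. Weights $(0.8,0.8,0.4)$ give $\lambda=-3/4$. So such a colouring allows one to beat $\alpha_{GW}$, although no class reaches $\alpha^*$.

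We present the algorithms with exact optimal solutions of their semidefinite programs (SDPs). Both programs are bounded and strictly feasible, so feasible solutions within any fixed additive error can be found in polynomial time. Since $\mathrm{OPT}\ge1/2$, this error is absorbed in $\eta$.

## 2. Preliminaries

Suppose $f$ is continuous on an interval, smooth in its interior, and has convex derivative there. For an interior point $t_0$,
$$\frac{f(t)-f(t_0)-f'(t_0)(t-t_0)}{(t-t_0)^2}=\int_0^1(1-u)f''\big(t_0+u(t-t_0)\big)\,du\quad\text{is nondecreasing in }t.\tag{1}$$
This applies to $h$, since $h'(c)=1/(\pi\sqrt{c(1-c)})$ is log-convex.

Fix $c_0\in[c^*,1)$ and define
$$\varepsilon=\frac1{c_0}-1,\qquad r=2c_0-1=\frac{1-\varepsilon}{1+\varepsilon},\qquad b=1-r,\qquad k=\frac br=\frac{2\varepsilon}{1-\varepsilon}.$$
Let $\gamma=\arccos r=2\arctan\sqrt\varepsilon$. Then $h(c_0)=1-\gamma/\pi$ and $c_0h'(c_0)=1/(\pi\sqrt\varepsilon)$. Put
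$$a=\frac{h(c_0)}{c_0h'(c_0)}=(\pi-\gamma)\sqrt\varepsilon,\qquad d=1-a.$$
The function $ch'(c)-h(c)$ vanishes at $c^*$ and increases on $(1/2,1)$. Hence $a\le1$, with equality at $c_0=c^*$.

On $[-1,\varepsilon]$ define $F$ and $\psi$ by
$$F(x)=\frac{h(c_0(1+x))-h(c_0)}{c_0h'(c_0)}=x+\psi(x)x^2.$$
By (1) and direct evaluation,
$$\psi\text{ is nondecreasing},\qquad\psi(-1)=d\ge0,\qquad\psi(0)=\frac1{2k}.\tag{2}$$

Let the unit vectors $v_i$ be an optimal solution of the Goemans–Williamson SDP. Write $c_{ij}=(1-\langle v_i,v_j\rangle)/2$, so that $\mathbb E c_{ij}\ge\mathrm{OPT}$. Hyperplane rounding cuts $ij$ with probability $h(c_{ij})$.

**Lemma 4.** The better of hyperplane rounding and a cut of expected weight at least $h(c_0)$ achieves ratio $R(c_0)$.

*Proof.* This is clear if $\mathrm{OPT}\le c_0$. Otherwise (2) shows that $h$ lies above its tangent at $c_0$, so
$$\mathbb E h(c_{ij})\ge h(c_0)+h'(c_0)(\mathrm{OPT}-c_0)\ge R(c_0)\,\mathrm{OPT}.$$
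The last step uses $a\le 1$, that is, $h'(c_0)\ge R(c_0)$. ∎

## 3. Algorithms for a hidden independent set

Let $\alpha\in[\alpha^*,1)$. Take $c_0=1/(2-\alpha)$ in Section 2, so that $\varepsilon=1-\alpha$.

### 3.1 The rounding

As in [GHLMM], solve the weighted Lovász theta program: maximize $\mathbb E[\|u_i\|^2+\|u_j\|^2]$ subject to
$$\|u_0\|=1,\qquad\langle u_i,u_0\rangle=\|u_i\|^2\ \ (i\in V),\qquad\langle u_i,u_j\rangle=0\ \ (ij\in E).$$
Its value is at least $\alpha$. On an edge, define $\xi=\xi_{ij}$ by $\|u_i\|^2+\|u_j\|^2=\alpha(1+\xi)$. Since $0\le\|u_0-u_i-u_j\|^2=1-\alpha(1+\xi)$, we have
$$-1\le\xi\le\varepsilon/\alpha,\qquad\mathbb E\xi\ge0.$$

Now move the origin by setting
$$n_i=\frac{2u_i-\alpha u_0}{\sqrt{1-\varepsilon^2}}.$$
This is the vector form of the test function in Hoffman's ratio bound. We have $\|n_i\|^2=(\alpha^2+4\varepsilon\|u_i\|^2)/(1-\varepsilon^2)>0$. On each edge,
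$$\frac{\|n_i\|^2+\|n_j\|^2}2=1+b\xi,\qquad\frac{\|n_i-n_j\|^2}4=c_0(1+\xi).\tag{3}$$

Ordinary hyperplane rounding normalizes inner products by the geometric mean of the squared lengths. The next lemma lets us use the arithmetic mean instead. By (3), the analysis then depends on the theta solution only through $\xi$.

**Lemma 5.** Given nonzero vectors $z_i$, one can efficiently sample a cut that separates $i$ and $j$ with probability
$$h\left(\frac{\|z_i-z_j\|^2}{2(\|z_i\|^2+\|z_j\|^2)}\right).$$

*Proof.* The matrix
$$M_{ij}=\frac{2\langle z_i,z_j\rangle}{\|z_i\|^2+\|z_j\|^2}=2\int_0^\infty\big\langle e^{-t\|z_i\|^2}z_i,\ e^{-t\|z_j\|^2}z_j\big\rangle\,dt$$
is positive semidefinite with unit diagonal. Take the signs of a centred Gaussian vector with covariance $M$. They differ at $i$ and $j$ with probability $h((1-M_{ij})/2)$. ∎

**Algorithm.** Apply Lemma 5 to each of the families $(v_i)$, $(n_i)$ and $(v_i\oplus n_i)$. Return the best of the three cuts.

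### 3.2 The range $\alpha\ge0.9$

By (3), rounding $(n_i)$ cuts an edge with probability
$$p(\xi)=h\Big(\frac{c_0(1+\xi)}{1+b\xi}\Big).$$
Its derivative is
$$p'(\xi)=\frac{c_0r}{\pi(1+b\xi)\sqrt{c_0(1+\xi)\,\big(1+b\xi-c_0(1+\xi)\big)}}.$$
On $(-1,\varepsilon/\alpha]$ this is a product of negative powers of positive affine functions, so it is log-convex. By (1), $p$ lies above its tangent at $0$ everywhere if it does so at $\xi=-1$.

We have $p(-1)=0$, $p(0)=h(c_0)$ and $p'(0)=rc_0h'(c_0)$. So the condition at $\xi=-1$ is exactly $a\le r$.

The function $t(\pi-2\arctan t)$ increases on $[0,1]$. Therefore, for $\varepsilon\le0.1$,
$$a\le(\pi-0.6)\sqrt{0.1}<0.81<9/11\le r.$$
It follows that
$$\mathbb E p(\xi)\ge h(c_0)+p'(0)\,\mathbb E\xi\ge h(c_0)=s(\alpha).$$
This proves the algorithmic part of Theorem 2. Lemma 4 then gives ratio $R(c_0)$.

### 3.3 The range $\alpha^*\le\alpha\le0.9$

On an edge write $c_{ij}=c_0(1+x)$. By (3), rounding $(v_i\oplus n_i)$ cuts this edge with probability $h(C)$, where
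$$C=\frac{c_{ij}+c_0(1+\xi)}{2+b\xi}=c_0(1+y),\qquad y=\frac{x+r\xi}{2+b\xi}.$$
Since $C\in[0,1]$, we have $y\in[-1,\varepsilon]$.

**Lemma 6.** Let $m=\frac12-d$. Then $m>0$, and on every edge
$$F(y)\ge\frac{x+r\xi}2-mx^2.$$

*Proof.* Let $\varepsilon^*=1-\alpha^*$. From $0.1\le\varepsilon\le\varepsilon^*<0.185$ we get
$$k<0.454,\qquad b<0.32,\qquad r>0.687,\qquad\gamma\le2\sqrt\varepsilon<0.861.$$
Put $t=\sqrt{\varepsilon/\varepsilon^*}\in[0.7,1]$. Since $\pi-\gamma$ decreases in $\varepsilon$ and $a=1$ at $\varepsilon^*$, we have $a\ge t$. Thus
$$2m=2a-1\ge2t-1\ge t^4>0,$$
where $2t-1\ge t^4$ follows by concavity from its validity at $t=0.7$ and $t=1$. Also $k\le 2t^2\varepsilon^*/(1-\varepsilon^*)\le0.454\,t^2$. Hence
$$\frac{k^2}{16m}\le\frac{0.454^2}8<0.026.\tag{4}$$

Let $\zeta=b\xi/2\ge-b/2$. The definition of $y$ says that $(x+r\xi)/2=y+\zeta y$. So the lemma is equivalent to
$$\psi(y)y^2+mx^2\ge\zeta y.\tag{5}$$

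*Case 1: $C\ge1/2$.* Since $r\xi/2=\zeta/k$, the definition of $y$ also gives $\zeta(1-ky)=k(y-x/2)$. Here $ky\le k\varepsilon<0.084$. With $K=k/(1-ky)$, we obtain
$$\zeta y=K\Big(y^2-\frac{xy}2\Big)\le\Big(K+\frac{K^2}{16m}\Big)y^2+mx^2.$$
It suffices to show $\psi(y)\ge K+K^2/(16m)$.

If $y\ge0$, then $K\le1.1k$. By (4) the right side is below 1, whereas $\psi(y)\ge1/(2k)>1$ by (2).

If $y<0$, then $K\le k$, and by (4) the right side is below $0.48$. The condition $C\ge1/2$ means $y\ge y_0:=-r/(1+r)$. We have $F(y_0)=-\sqrt{1-r^2}\,\arcsin r/(1+r)$, so
$$\psi(y)\ge\psi(y_0)=\frac{1+r}{r^2}\Big(r-\sqrt{1-r^2}\arcsin r\Big).$$
The bracket vanishes at $r=0$, and its derivative is
$$\frac{r\arcsin r}{\sqrt{1-r^2}}=r^2+\tfrac23r^4+\tfrac8{15}r^6+\tfrac{16}{35}r^8+\cdots,$$
a series with nonnegative coefficients. Since $r>0.687$,
$$\psi(y_0)\ge(1+r)\Big(\frac r3+\frac{2r^3}{15}+\frac{8r^5}{105}+\frac{16r^7}{315}\Big)>0.48.$$

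In the remaining two cases $y<0$, so $\zeta y\le(b/2)|y|$.

*Case 2: $1/4\le C<1/2$.* We claim that
$$h(C)\ge h(c_0)(1-c_0+C).\tag{6}$$
As $h$ is concave on $[0,1/2]$, it suffices to check $C=1/2$ and $C=1/4$.

At $C=1/2$, (6) reads $1\ge(1-\gamma/\pi)(2-\cos\gamma)$. This follows from $2-\cos\gamma\le1+\gamma^2/2$ and $\gamma(\pi-\gamma)<2$. On moving to $C=1/4$, the left side of (6) falls by $1/6$, while the right side falls by $h(c_0)/4>1/6$. This proves (6).

Using (6) and $a\le1$,
$$F(y)\ge-a(c_0-C)\ge-(c_0-C)=-c_0|y|.$$
Hence $\psi(y)y^2=F(y)+|y|\ge(1-c_0)|y|=(b/2)|y|$, which gives (5).

*Case 3: $C<1/4$.* We have $x=2y+(by-r)\xi$, with $by-r<0$ and $\xi\ge-1$. Thus
$$x\le(2-b)y+r=2C-1.$$
Also $|y|=1-C/c_0$ lies between $1-2C$ and $1-C$. By (2), the left side of (5) is at least
$$dy^2+mx^2\ge\tfrac12(1-2C)^2.$$
The right side is at most $0.16(1-C)$. The difference between these two bounds decreases on $[0,1/4]$ and equals $0.005$ at $C=1/4$. So (5) holds. ∎

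By (2), $F(x)\ge x+dx^2$. Combine this with Lemma 6, using the nonnegative weights $1-2d$ and $2d$. The quadratic terms cancel:
$$(1-2d)F(x)+2dF(y)\ge ax+dr\xi.$$
Multiplying by $c_0h'(c_0)$ and adding $h(c_0)$ gives
$$(1-2d)\,h(c_{ij})+2d\,h(C)\ge R(c_0)\,c_{ij}+dr\,c_0h'(c_0)\,\xi.$$
Now average over edges. Since $\mathbb E\xi\ge0$, one of the two roundings has expected weight at least $R(c_0)\,\mathrm{OPT}$.

### 3.4 The algorithmic part of Theorem 1

If $c=c^*$, use [GW]. If $c=1/(2-\alpha)$, use Sections 3.2 and 3.3. If $c=\sin^2(\pi\beta/2)$, the given independent set defines a cut of weight at least $\beta=h(c)$, and Lemma 4 applies. ∎

## 4. Proof of Theorem 3(1)

The argument uses the first-order optimality condition of the SDP.

**Lemma 7.** Suppose $f:V\to[-1,1]$ satisfies $\mathbb E[f_if_j+r^*f_i^2]\le-\kappa<0$. Then
$$\mathbb E h(c_{ij})\ge\alpha_{GW}\,\mathrm{OPT}+\kappa^2/4.$$

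*Proof.* For $\theta\in[0,1]$ the vectors $\sqrt{1-\theta f_i^2}\,v_i\oplus\sqrt\theta f_i$ have unit length. The average inner product over edges is therefore minimized at $\theta=0$. Differentiating there gives
$$\mathbb E[f_if_j+(2c_{ij}-1)f_i^2]\ge0.$$
Subtracting the hypothesis gives $\mathbb E[(c_{ij}-c^*)f_i^2]\ge\kappa/2$. Hence $\mathbb E(c_{ij}-c^*)_+\ge\kappa/2$.

The function $h(c)-\alpha_{GW}c$ is nonnegative and has a double zero at $c^*$. On $[c^*,1)$ its second derivative is at least
$$h''(c^*)=\frac{\alpha_{GW}\,r^*}{2c^*(1-c^*)}>2.$$
So $h(c)\ge\alpha_{GW}c+(c-c^*)_+^2$ on $[0,1]$. Average over edges and apply Jensen's inequality. ∎

If the SDP solution is only within $\eta$ of optimal, take $\theta=\sqrt\eta$ instead of differentiating. The conclusion then holds up to $O(\sqrt\eta)$.

Suppose $\lambda(H)<-r^*$. Let $\chi$ be a corresponding eigenfunction with $\max|\chi|=1$, and put
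$$\kappa_0=(|\lambda(H)|-r^*)\,\|\chi\|_2^2>0,$$
where the norm is taken under the marginal of $H$. Let $\delta=\kappa_0/8$.

Under $H$, the function $\chi(\omega)\chi(\omega')+r^*\chi(\omega)^2$ has mean $-\kappa_0$ and absolute value at most 2. So on an $(H,\delta)$-planted graph, Lemma 7 applies to $f=\chi\circ g$ with $\kappa=\kappa_0/2$. Since $\mathrm{OPT}\le1$, the ratio is at least $\alpha_{GW}+\kappa_0^2/16$. ∎

## 5. A weighted three-function Gaussian inequality

Write $\operatorname{cut}(p,q)=p+q-2pq$. The next lemma extends the tripartite inequality of [GHLMM] to unequal weights and to correlations of mixed sign. Its triangle step is in the spirit of the subadditivity argument of Kindler and O'Donnell [KO].

**Lemma 8.** Let $0<\gamma\le\pi/3$, and let $w_{12},w_{13},w_{23}\ge\gamma/\pi$ sum to 1. Let $X,X'$ be jointly Gaussian standard vectors in $\mathbb R^n$ whose coordinate pairs $(X_i,X_i')$ are independent, with correlations $\lambda_i\in[-\cos\gamma,1]$. Then for all measurable $f_1,f_2,f_3:\mathbb R^n\to[0,1]$,
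$$\sum_{j<l}w_{jl}\,\mathbb E\operatorname{cut}\big(f_j(X),f_l(X')\big)\le1-\frac\gamma\pi.$$

*Proof.* Let $Z$ be a standard Gaussian in $\mathbb R^2$, and let $e,e'$ be unit vectors with $\langle e,e'\rangle=-\cos\theta$. Define
$$A_\theta(t,t')=\Pr\big[(\langle Z,e\rangle-t)(\langle Z,e'\rangle-t')>0\big].$$

*Step 1: $A_\theta(t,t')/\theta$ is nonincreasing on $(0,\pi)$.* Let $p\in\mathbb R^2$ solve $\langle p,e\rangle=t$ and $\langle p,e'\rangle=t'$. Plackett's identity says that the derivative of the bivariate normal distribution function with respect to the correlation is the bivariate density. It gives
$$\partial_\theta A_\theta=e^{-\|p\|^2/2}/\pi.$$
The event defining $A_\theta$ is $Z\in p+W$, where $W=-W$ is a double wedge of Gaussian measure $\theta/\pi$. By this symmetry,
$$A_\theta=e^{-\|p\|^2/2}\,\mathbb E\big[\mathbf 1_W(Z)\cosh\langle p,Z\rangle\big]\ge\frac\theta\pi e^{-\|p\|^2/2}=\theta\,\partial_\theta A_\theta.$$

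*Step 2: half-spaces.* Fix thresholds $t_1,t_2,t_3$. Take unit vectors $e_1,e_2,e_3$ at polar angles $0$, $\pi-\gamma$ and $\pi+\gamma$. Almost surely two of the three numbers $\langle Z,e_j\rangle-t_j$ have the same sign. Therefore
$$A_\gamma(t_1,t_2)+A_\gamma(t_1,t_3)+A_{\pi-2\gamma}(t_2,t_3)\ge1.$$
Since $\pi-2\gamma\ge\gamma$, Step 1 gives
$$\frac\gamma\pi A_\gamma(t_1,t_2)+\frac\gamma\pi A_\gamma(t_1,t_3)+\Big(1-\frac{2\gamma}\pi\Big)A_\gamma(t_2,t_3)\ge\frac\gamma\pi.$$
The vector $w$ is a convex combination of the three permutations of $(\gamma/\pi,\gamma/\pi,1-2\gamma/\pi)$. Hence
$$\sum_{j<l}w_{jl}A_\gamma(t_j,t_l)\ge\gamma/\pi.\tag{7}$$
By continuity, (7) also holds for infinite thresholds.

*Step 3: all $\lambda_i=-\cos\gamma$.* Choose $t_j$ with $\Pr[X_1\le t_j]=\mathbb E f_j$. Borell's two-function inequality [B], in its form for negative correlation (see [DMR, Section 3]), states that
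$$\mathbb E[f_j(X)f_l(X')]\ge\Pr[X_1\le t_j,\ X_1'\le t_l].$$
Thus $\mathbb E\operatorname{cut}(f_j(X),f_l(X'))\le1-A_\gamma(t_j,t_l)$, and (7) finishes this case.

*Step 4: general $\lambda_i$.* Put $q_i=(\lambda_i+\cos\gamma)/(1+\cos\gamma)\in[0,1]$ and write
$$X_i=\sqrt{q_i}\,N_i+\sqrt{1-q_i}\,Y_i,\qquad X_i'=\sqrt{q_i}\,N_i+\sqrt{1-q_i}\,Y_i'.$$
Here $(Y,Y')$ is as in Step 3, and $N$ is an independent standard Gaussian vector. Condition on $N$ and apply Step 3. ∎

## 6. Hardness

We use the long-code reduction of [KKMO]. Our test combines the tripartite and tensor-product tests of [GHLMM], with arbitrary colour weights and an arbitrary template. Lemma 8 supplies its soundness.

### 6.1 Two cited tools

**Strong form of Unique Games** [KR]. A unique game is a distribution on constraints $(u,v,\phi)$, where $u\in\mathcal U$, $v\in\mathcal V$, and $\phi$ is a permutation of $[L]$. A labelling $\ell$ satisfies the constraint if $\phi(\ell(v))=\ell(u)$. For every $\delta>0$ there is $L$ for which the following cases are UG-hard to distinguish.

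- YES: some labelling satisfies every constraint with $v\in\mathcal V'$, for a set $\mathcal V'\subseteq\mathcal V$ with $\Pr[v\in\mathcal V']\ge1-\delta$.
- NO: every labelling satisfies a random constraint with probability at most $\delta$.

**Invariance principle** [MOO, Theorem 3.20]. Let $\Lambda$ be a finite probability space with full support and orthonormal basis $\chi_0=1,\chi_1,\dots$. Expand $f:\Lambda^L\to[0,1]$ as $\sum_\sigma\hat f(\sigma)\prod_i\chi_{\sigma_i}(x_i)$. Let $|\sigma|$ count the nonzero entries of $\sigma$, and put
$$\operatorname{Inf}_i^{\le D}f=\sum_{\sigma_i\ne0,\ |\sigma|\le D}\hat f(\sigma)^2.$$
For all $\varrho\in(0,1)$ and $\eta>0$ there are $\tau>0$ and $D$, independent of $L$, with the following property. If $\operatorname{Inf}_i^{\le D}f\le\tau$ for all $i$, then the polynomial
$$Q_f(X)=\sum_\sigma\varrho^{|\sigma|}\hat f(\sigma)\prod_{i:\sigma_i\ne0}X_{i,\sigma_i}$$
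in independent standard Gaussians is within $L^2$ distance $\eta$ of its truncation to $[0,1]$.

### 6.2 The reduction

**Proposition 9.** Let $c\in[3/4,1)$ be rational, and put $r=2c-1$. Let $H$ be a rational template whose eigenvalues on mean-zero functions lie in $[-r,1)$. Let $\beta_1,\beta_2,\beta_3\le h(c)$ be rationals with sum 2. For every $\eta>0$, the following cases are UG-hard to distinguish, for graphs given with a proper 3-colouring of class weights $\beta_1,\beta_2,\beta_3$.

- YES: $\mathrm{OPT}\ge c-\eta$, and the graph is $(H,\eta)$-planted through a map $g$. Moreover, there is a vertex set $B$, meeting edges of total weight at most $\eta$, such that $H(g(i),g(j))>0$ for every edge $ij$ avoiding $B$.
- NO: $\mathrm{OPT}\le h(c)+\eta$.

*Proof.* Put $\gamma=\arccos r\le\pi/3$, so that $h(c)=1-\gamma/\pi$. Set $w_{12}=1-\beta_3$, $w_{13}=1-\beta_2$ and $w_{23}=1-\beta_1$. These weights sum to 1, and each is at least $\gamma/\pi$.

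Let $\Lambda=\{\pm1\}\times\Omega$. Define a distribution $\nu$ on $\Lambda\times\Lambda$ by drawing a pair of uniform signs with correlation $-r$ and, independently, a pair from $H$.

The eigenvalues of $\nu$ on mean-zero functions are $-r$, $\lambda$ and $-r\lambda$, where $\lambda$ ranges over those of $H$. All lie in $[-r,1)$. Fix an orthonormal eigenbasis $\chi_0=1,\chi_1,\dots$ of $\nu$, with eigenvalues $\lambda_q$.

Given a unique game, build a graph on $\mathcal V\times[3]\times\Lambda^L$. A random edge is drawn as follows.

1. Draw $u$ from its marginal, and two independent constraints $(u,v,\phi)$ and $(u,v',\phi')$ conditioned on $u$.
2. Draw colours $j<l$ with probability $w_{jl}$.
3. Draw $(x,x')\sim\nu^{\otimes L}$.
4. Join $(v,j,x\circ\phi)$ to $(v',l,x'\circ\phi')$, where $(x\circ\phi)_i=x_{\phi(i)}$.

The graph has polynomial size. The middle coordinate is a proper 3-colouring with the required class weights.

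*Completeness.* At a vertex $(v,j,x)$, read the symbol $x_{\ell(v)}\in\{\pm1\}\times\Omega$. Its first component defines a cut, and its second defines $g$. Let $B$ consist of the vertices with $v\notin\mathcal V'$.

A random edge avoids $B$ with probability at least $1-2\delta$. Conditioned on this, the two symbols read are $(x_{\ell(u)},x'_{\ell(u)})$, which has law $\nu$. All the YES claims follow if $2\delta\le\eta$.

*Soundness.* Let $f_{v,j}:\Lambda^L\to\{0,1\}$ describe a cut. Define
$$\bar f_{u,j}(x)=\mathbb E_{(v,\phi)\mid u}\,f_{v,j}(x\circ\phi).$$
The cut has weight $\mathbb E_uS_u$, where
$$S_u=\sum_{j<l}w_{jl}\,\mathbb E\operatorname{cut}\big(\bar f_{u,j}(x),\bar f_{u,l}(x')\big).$$

Choose $\varrho<1$ so close to 1 that $|\lambda_q|<\varrho^2$ for all $q\ge1$, and that $\gamma'=\arccos(r/\varrho^2)$ satisfies $1-\gamma'/\pi\le h(c)+\eta/8$. Take $\tau$ and $D$ from the invariance principle with error $\eta/8$. Call $u$ *good* if $\operatorname{Inf}_i^{\le D}\bar f_{u,j}\le\tau$ for all $i$ and $j$.

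Suppose $u$ is good, and let $Q_j=Q_{\bar f_{u,j}}$. Take independent Gaussian pairs $(X_{i,q},X'_{i,q})$ with correlations $\lambda_q/\varrho^2\in[-\cos\gamma',1]$. By orthogonality,
$$\mathbb E Q_j=\mathbb E\bar f_{u,j},\qquad\mathbb E[Q_j(X)Q_l(X')]=\mathbb E[\bar f_{u,j}(x)\bar f_{u,l}(x')],\qquad\|Q_j\|_2\le1.$$
By Cauchy–Schwarz, truncating the $Q_j$ changes each expected cut value by at most $6\eta/8$. Since $\gamma'\le\gamma$, Lemma 8 applies to the truncations with angle $\gamma'$. Thus $S_u\le h(c)+7\eta/8$.

It remains to bound the probability that $u$ is not good. Label each such $u$ by a coordinate $i$ with $\operatorname{Inf}_i^{\le D}\bar f_{u,j}>\tau$ for some $j$. Influences are convex and at most 1. Hence, with probability at least $\tau/2$ over the constraints $(u,v,\phi)$ at $u$,
$$\operatorname{Inf}^{\le D}_{\phi^{-1}(i)}f_{v,j}\ge\tau/2.$$
For each $v$, at most $6D/\tau$ coordinates have degree-$D$ influence at least $\tau/2$ in one of its three functions. Label $v$ by a uniformly random such coordinate, if there is one.

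This labelling satisfies a random constraint with probability at least $\Pr[u\text{ not good}]\cdot\tau^2/(12D)$. In the NO case we get $\Pr[u\text{ not good}]\le12D\delta/\tau^2$, which is at most $\eta/8$ for small $\delta$. So the cut has weight at most $h(c)+\eta$. ∎

### 6.3 Completing the proofs

**Hardness in Theorems 1 and 2.** Let $c$ be as in Theorem 1. If no class weights are prescribed, use $(\beta',1-\beta'/2,1-\beta'/2)$ with $\beta'=\max\{\beta,2/3\}\le h(c)$. The heaviest class serves as the given independent set.

Choose a rational $c'\in(c,1)$ close to $c$, and let $\alpha'=2-1/c'>\alpha$. The nontrivial eigenvalue of $H_{\alpha'}$ is $-(2c'-1)$, so Proposition 9 applies to $c'$ and $H_{\alpha'}$.

In the YES case the set $g^{-1}(1)\setminus B$ is independent, because $H_{\alpha'}(1,1)=0$. Its weight is at least $\alpha'-2\eta$, which exceeds $\alpha$ for small $\eta$. So YES instances satisfy the promise and have $\mathrm{OPT}\ge c'-\eta$. NO instances have $\mathrm{OPT}\le h(c')+\eta$.

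An algorithm with any fixed ratio above $R(c)$, run within its time bound, would distinguish these cases once $c'-c$ and $\eta$ are small. This proves Theorem 1. So would an algorithm guaranteeing a fixed cut weight above $h(c)$. Taking $\beta=0$ and $\alpha\ge0.9$, so that $h(c)=s(\alpha)$, proves Theorem 2. ∎

**Proof of Theorem 3(2).** Suppose $\lambda(H)\ge-r^*$. Choose a rational $c$ slightly above $c^*$, and put $r=2c-1$.

Mix $H$ with a small multiple of the product of its marginals. This scales the eigenvalues on mean-zero functions by a factor below 1, placing them in the open interval $(-r,1)$. A sufficiently close rational template $H'$ has the same property, and we may take it within distance $\delta/2$ of $H$.

Apply Proposition 9 to $H'$ with $\beta_1=\beta_2=\beta_3=2/3$ and $\eta\le\delta/2$. The YES instances are $(H,\delta)$-planted. The gap ratio tends to $\alpha_{GW}$ as $c\to c^*$ and $\eta\to0$. The matching algorithm is that of [GW]. ∎
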